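# The equivariant motivic sphere in weight zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $G$, we compute the weight zero homotopy groups of the $G$-equivariant motivic sphere over real closed fields and over algebraically closed fields of characteristic zero. We prove that genuine $G\times C_2$-spectra, respectively genuine $G$-spectra, embed fully faithfully in motivic $G$-spectra. We also determine the representation weights in which Betti realization is an isomorphism with finite coefficients.

This extends theorems of Levine and of Heller and Ormsby from the trivial group to all finite groups. We then compute the endomorphisms of the equivariant motivic sphere over perfect fields of cohomological dimension at most one in which $|G|$ is invertible.

**Mathematics Subject Classification.** Primary: 14F42, 55P91. Secondary: 19E15, 55Q91.

## 1. Introduction

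The first computation in a stable homotopy theory is that of the endomorphisms of its unit. For a finite group $G$, Segal [Se] identified the endomorphism ring of the equivariant sphere with the Burnside ring $A(G)$. For a field $k$, Morel [Mo] identified the endomorphism ring of the motivic sphere with the Grothendieck–Witt ring $GW(k)$. Equivariant motivic homotopy theory combines the two settings. It poses the same problem for its unit $\mathbf 1_G\in \mathrm{SH}^G(k)$, and more generally for the weight zero stable stems
$$\pi_n^G(k)=[\Sigma^n\mathbf 1_G,\mathbf 1_G].$$

For the trivial group, Levine [Le2] proved that these are the classical stable stems when $k$ is algebraically closed of characteristic zero. Heller and Ormsby [HO1, HO2] proved that they are the $C_2$-equivariant stable stems when $k$ is real closed.

For general $G$, the splitting theorem of Gepner and Heller [GH] expresses $\pi^G_*(k)$ through the stable motivic homotopy groups of the geometric classifying spaces $\mathbf BW$ of the Weyl groups in $G$. It leaves the problem of computing those groups. For abelian $G$ and $k=\mathbb C$, Allen and Piessevaux [AP] describe the $p$-complete cellular objects topologically. Cellular methods do not apply in general, because $\mathbf BW$ need not have a mixed Tate motive [To]. To our knowledge, even $\pi_0^G(k)$ was not known for general $G$ over the real numbers or a finite field.

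In this paper we treat all finite groups. Over $\mathbb R$ and $\mathbb C$ we compare the motivic and topological isotropy sequences through realization. This technique was applied to Bredon motivic cohomology for $G=C_2$ in [HVØ], and over the reals in [DV]. For the sphere we need two further ingredients: a real version of Levine's theorem on effective spectra, and the fact that realization commutes with fixed points. Over fields of cohomological dimension one, Galois descent replaces realization, and we show that the obstruction to descent vanishes for $\mathbf BW$.

We first recall the facts and notation needed to state the results.

### 1.1. Equivariant motivic homotopy theory

Let $k$ be a perfect field in which $|G|$ is invertible. We write $T^\alpha$ for the motivic sphere of a virtual representation $\alpha$. A family $\mathcal F$ of subgroups gives an isotropy sequence
$$\mathbf E\mathcal F_+\to S^0\to \widetilde{\mathbf E}\mathcal F.$$
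The presheaf $\mathbf E\mathcal F$ is a point on schemes whose stabilizers lie in $\mathcal F$, and is empty on other schemes. It is motivically equivalent to the colimit of the open subsets of $\mathbb A(k[G]^n)$ on which the stabilizers lie in $\mathcal F$ [GH, §3]. For the trivial family we write $\mathbf EG$, and $\mathbf BG=\mathbf EG/G$.

We use the following results of [Ho] and [GH].

- **(E1)** The objects $T^{-V}\wedge X_+$, for representations $V$ and smooth $G$-schemes $X$, are compact generators of $\mathrm{SH}^G(k)$. Purity holds, Thom spectra over smooth projective $G$-schemes are dualizable, and finite étale $G$-schemes are self-dual. Induction agrees with coinduction.

- **(E2)** Let $H$ be normal in $N$, with quotient $\pi:N\to W$. Let $\mathcal F[H]$ be the family of subgroups of $N$ not containing $H$, and put $V_H=k[N]/k[N]^H$. Then $\widetilde{\mathbf E}\mathcal F[H]\simeq T^{\infty V_H}$, and the functor $F\mapsto \widetilde{\mathbf E}\mathcal F[H]\wedge\pi^*F$ is fully faithful on $\mathrm{SH}^W(k)$. Moreover
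$$\widetilde{\mathbf E}\mathcal F[H]\wedge E\simeq \widetilde{\mathbf E}\mathcal F[H]\wedge \pi^*\Phi^HE.$$
The geometric fixed point functor $\Phi^H$ is a symmetric monoidal left adjoint, and $\Phi^H(T^\alpha\wedge X_+)=T^{\alpha^H}\wedge X^H_+$ [GH, §4].

- **(E3)** If $G$ acts freely on $X$, then $\mathrm{SH}^G(X)\simeq \mathrm{SH}(X/G)$. For a virtual $G$-bundle $\xi$ on $X$, the Adams isomorphism gives $(\mathrm{Th}_X\xi)^G\simeq \mathrm{Th}_{X/G}(\xi/G)$ [GH, §§5–6].

- **(E4)** There is an equivalence $(\mathbf 1_G)^G\simeq\bigoplus_{(H)}(\mathbf BW_H)_+$. The sum runs over conjugacy classes of subgroups, and $W_H=N_G(H)/H$ [GH, Theorem 1.1].

### 1.2. Realization

Let $\mathfrak g=\mathrm{Gal}(\bar k/k)$. For $k=\mathbb R$ or $\mathbb C$, the complex points of a smooth $G$-scheme form a $G\times\mathfrak g$-manifold. On each fixed point set, an equivariant Nisnevich square gives an open embedding and a local homeomorphism which is a homeomorphism over the complement. It therefore gives a homotopy pushout. The universal property of $\mathrm{SH}^G(k)$ yields a symmetric monoidal left adjoint
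$$\mathrm{Re}:\mathrm{SH}^G(k)\to \mathrm{Sp}^{G\times\mathfrak g}$$
to genuine equivariant spectra, with $\mathrm{Re}(T^\alpha)=S^{\alpha(\mathbb C)}$ (compare the appendices of [HVØ] and [AP]). It commutes with restriction, inflation and induction.

### 1.3. Our results

The first result computes all the groups $\pi_n^G(k)$ over the fields considered by Levine and by Heller and Ormsby.

**Theorem 1.1.** *Let $G$ be a finite group, and let $k$ be real closed, or algebraically closed of characteristic zero. There is a fully faithful symmetric monoidal left adjoint*
$$c:\mathrm{Sp}^{G\times\mathfrak g}\to \mathrm{SH}^G(k)$$
*which sends a finite $G\times\mathfrak g$-set to the corresponding finite étale $G$-scheme. In particular, $\pi_*^G(k)$ is the graded ring of $G\times\mathfrak g$-equivariant stable stems, and*
$$\mathrm{End}(\mathbf 1_G)\cong A(G\times\mathfrak g).$$

With finite coefficients the comparison extends to other weights, and we find its exact range.

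**Theorem 1.2.** *Let $k=\mathbb R$ or $\mathbb C$, let $\alpha$ be a virtual $k$-representation of $G$, and let $m\geq2$. The following are equivalent.*

1. *$\dim\alpha^H\geq0$ for every subgroup $H\leq G$.*
2. *For every smooth $G$-scheme $X$ and every $n\in\mathbb Z$, realization is an isomorphism*
$$[\Sigma^n\mathbf 1_G,\ T^\alpha\wedge X_+/m]\longrightarrow \pi_n^{G\times\mathfrak g}\big(S^{\alpha(\mathbb C)}\wedge X(\mathbb C)_+/m\big).$$

*If all $\dim\alpha^H$ are zero and $X$ is finite étale, the isomorphism holds integrally.*

For $G=C_2$ and $\alpha=b+q\sigma$, condition (1) reads $b\geq0$ and $b+q\geq0$. In this range the analogous isomorphism for the mod 2 Bredon motivic cohomology of $\mathbb R$ is proved in [DV, §4].

The integral statement reduces the classification of motivic representation spheres to topology.

**Corollary 1.3.** *Let $V$ and $V'$ be representations of $G$ over $k=\mathbb R$ or $\mathbb C$. Then $T^V\simeq T^{V'}$ in $\mathrm{SH}^G(k)$ if and only if $S^{V(\mathbb C)}\simeq S^{V'(\mathbb C)}$ in $\mathrm{Sp}^{G\times\mathfrak g}$.*

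The last result applies, for example, to finite fields, function fields of complex curves, $\mathbb C((t))$ and $\mathbb Q^{\mathrm{ab}}$. We write $\pi_n(k)$ for the nonequivariant weight zero stems, and $\pi^s_*$ for reduced stable homotopy groups of spaces.

**Theorem 1.4.** *Let $k$ be a perfect field of cohomological dimension at most one, and let $G$ be a finite group of order invertible in $k$. For every $n\in\mathbb Z$,*
$$\pi_n^G(k)\cong\bigoplus_{(H)}\Big(\pi_n(k)\oplus\pi_n^s(BW_H)\oplus \mathrm{Hom}_{\mathrm{cont}}\big(\mathfrak g,\pi^s_{n+1}(BW_H)\big)\Big).$$
*In particular, there is an isomorphism of groups*
$$\mathrm{End}(\mathbf 1_G)\cong\bigoplus_{(H)}\big(GW(k)\oplus H^1(k,W_H^{\mathrm{ab}})\big).$$

Over a finite field of odd characteristic, the last group is the sum of $A(G)$ and the first $G$-equivariant stable stem. Fields such as $\mathbb Q$ and $\mathbb Q_p$ are not covered by our results.

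The paper is organized as follows. Section 2 treats effective spectra without a group action. Section 3 proves Theorems 1.1 and 1.2 and Corollary 1.3. Section 4 computes the Kato homology of $\mathbf BW$, and Section 5 deduces Theorem 1.4.

**Notation.**

- Schemes are quasi-projective, and we omit $\Sigma^\infty$ for motivic spaces.
- $\Gamma(E)=\mathrm{map}(\mathbf 1,E)$ is the mapping spectrum from the unit, in whichever category contains $E$. It preserves colimits in all our categories.
- $\ell$ is a prime invertible in $k$, and $E/m$ is the cofiber of multiplication by $m$.
- $E^\vee$ is the dual of $E$.
- $\mathbb G_m^{\wedge w}$ is a smash power of $(\mathbb G_m,1)$, and $E(w)=\Sigma^{-w}\mathbb G_m^{\wedge w}\wedge E$.
- $\rho:\mathbf 1\to\mathbb G_m$ is given by $-1$, and $C\rho$ is its cofiber.
- $M\mathbb Z$ is the motivic cohomology spectrum.

## 2. Effective motivic spectra

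In this section we prove the comparison for the trivial group. The main results are Theorem 2.4 and Corollary 2.5.

### 2.1. Reduction to two coefficient spectra

A spectrum is *effective* if it lies in the localizing subcategory generated by the $X_+$, for $X$ smooth. It is *very effective* if it is obtained from the $X_+$ by colimits and extensions. Write $f_0$ for the effective cover. We use four facts.

- **(M1)** The zeroth homotopy module of $\mathbf 1$ is $\underline K^{MW}$. If $E$ is very effective, then $\Gamma(\mathbb G_m^{\wedge w}\wedge E)$ is connective for all $w$. These are theorems of Morel [Mo].

- **(M2)** The fiber of $\mathbf 1\to f_0\underline K^{MW}$ is the suspension of a very effective spectrum. There is a cofiber sequence of effective spectra
$$J\to f_0\underline K^{MW}\to M\mathbb Z,\qquad J=f_0(\eta\underline K^{MW}).$$
If $\mathrm{char}\,k\ne2$, then $J$ is the homotopy module $\underline I^{*+1}$ of powers of the fundamental ideal [Ba1, Proposition 4 and Theorem 17].

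- **(M3)** After localization at $\ell$, the effective spectra are generated by smooth projective varieties [LYZ, Appendix B].

- **(M4)** The Beilinson–Lichtenbaum theorem [Vo2] gives $\mathbb Z/\ell(w)\simeq\tau_{\leq w}R\epsilon_*\mu_\ell^{\otimes w}$, where $\epsilon$ is the map from the étale to the Nisnevich site. If $\mu_\ell\subset k$, it follows that there are cofiber sequences
$$M\mathbb Z/\ell(w-1)\xrightarrow{\ \tau\ }M\mathbb Z/\ell(w)\to\Sigma^{-w}\mathbf H_w.$$
Here $\mathbf H_w$ is the homotopy module whose $i$-th term on a field $L$ is $H^{i+w}(L,\mathbb Z/\ell)$. The colimit $M_{\mathrm{et}}$ along $\tau$ represents étale cohomology.

Note that $\mathbb G_m\wedge\mathbf H_w=\mathbf H_{w+1}$. The spectrum $M_{\mathrm{et}}$ is effective, and so is $\mathbf H_w$ for $w\geq1$.

**Lemma 2.1.** *Let $M\to M'$ be a map of homotopy modules. Suppose that $M_i(L)\to M'_i(L)$ is bijective for all $i\geq0$ and all finitely generated $L/k$ of transcendence degree $i$. Then $\Gamma(E\wedge M/\ell)\to\Gamma(E\wedge M'/\ell)$ is an equivalence for every effective $E$.*

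*Proof.* By (M3) we may take $E=X_+$, with $X$ smooth projective of dimension $d$. Duality gives $\Gamma(X_+\wedge M)\simeq R\Gamma(X,M_d(\omega_X))[d]$. This is computed by the Rost–Schmid complex [Mo, Chapter 5]. In homological degree $i$, that complex is the sum of the groups $M_i(k(x))$, each twisted by a line, over the points $x$ of dimension $i$. The map of complexes is therefore an isomorphism. ∎

**Corollary 2.2.** *Suppose that $k$ is not formally real and $\mathrm{cd}_\ell\, k\leq\delta$. For every effective $E$,*
$$\Gamma(E\wedge\mathbb G_m^{\wedge\delta}\wedge J/\ell)=0.$$
*If $\mu_\ell\subset k$, then also $\Gamma(E\wedge\mathbf H_w)=0$ for $w>\delta$.*

*Proof.* An extension $L$ of transcendence degree $i$ has $\mathrm{cd}_\ell\, L\leq i+\delta$. Thus $H^{i+w}(L,\mathbb Z/\ell)=0$ for $w>\delta$. For $\ell=2$, the Milnor conjecture and the Arason–Pfister theorem also give $I^{i+\delta+1}(L)=0$. Lemma 2.1 applies in both cases. For odd $\ell$ we have $J/\ell=0$, because $\eta\underline K^{MW}$ is a module over the Witt ring of $k$, which is killed by a power of $2$. ∎

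**Lemma 2.3.** *Let $\Theta$ be a colimit preserving functor from effective motivic spectra to spectra. Suppose that the spectra $\Theta(X_+)$ are bounded below uniformly in the smooth scheme $X$, and that*
$$\Theta(X_+\wedge J)=\Theta(X_+\wedge M\mathbb Z)=0$$
*for all $X$. Then $\Theta=0$.*

*Proof.* By (M2) there is a very effective $F$ with $\Theta(X_+)\simeq\Sigma\Theta(X_+\wedge F)$ for all $X$. If all $\Theta(X_+)$ are $n$-connective, then $\Theta$ is $n$-connective on all very effective spectra. Hence all $\Theta(X_+)$ are $(n+1)$-connective. By induction they vanish. ∎

### 2.2. The comparison for the trivial group

Until the end of Section 3, $R$ denotes one of the following functors:

- realization, for $k=\mathbb R$ or $\mathbb C$;
- base change along an extension $k\subset k'$ of real closed fields, or of algebraically closed fields of characteristic zero.

For $E\in\mathrm{SH}^G(k)$ put
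$$\Delta_G(E)=\mathrm{fib}\big(\Gamma(E)\to\Gamma(RE)\big).$$
This functor preserves colimits. We write $\Delta$ when $G$ is trivial.

Put $\bar s=\mathrm{Spec}\,\bar k$. By self-duality, $\Delta(\bar s_+\wedge E)$ is the corresponding fiber for $E_{\bar k}$ over $\bar k$. Hence
$$\Delta(\bar s_+)=0,\qquad \Delta(\bar s_+\wedge E/\ell)=0\quad\text{for effective }E.\tag{A}$$
The first equality follows from [Le2, Theorem 1]. For realization, the second is Levine's theorem that $\pi_*\Gamma(X_+/\ell)\cong\pi_*(\Sigma^\infty X(\mathbb C)_+/\ell)$ for smooth complex $X$ [Le2, Theorem 3]. For base change it is the rigidity theorem of [RØ].

We now treat $C\rho$ and the $\rho$-periodic part separately, as in [BS] and [BEØ].

**Theorem 2.4.** *We have $\Delta(E)=0$ if $E$ is $\rho$-periodic, and $\Delta(E/\ell)=0$ if $E$ is effective.*

*Proof.* Over an algebraically closed field, $\rho$ is nilpotent and (A) proves the theorem. Assume that $k$ is real closed.

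By [Ba2], the $\rho$-periodic objects form a category equivalent to $\mathrm{Sp}$, and over $\mathbb R$ the equivalence is given by real points. Base change is then an equivalence on these objects, being a symmetric monoidal left adjoint from $\mathrm{Sp}$ to itself. For realization, $R\rho$ is the inclusion $S^0\to S^\sigma$. Thus for $\rho$-periodic $E$, the spectrum $\Gamma(RE)=\Phi^{C_2}RE$ is its realization by real points. This proves the first assertion.

Let $\mathcal N$ be the localizing subcategory of effective spectra $P$ such that $\Delta(E\wedge P\wedge C\rho)=0$ for all effective $E$. For $P\in\mathcal N$ and effective $E$, every map in the sequence
$$E\wedge P\xrightarrow{\rho}E\wedge P\wedge\mathbb G_m\xrightarrow{\rho}\cdots$$
is a $\Delta$-equivalence. The colimit is $\rho$-periodic, so $\Delta(E\wedge P)=0$.

The functor $\Delta(-/\ell)$ is $(-1)$-connective on every $X_+$. By Lemma 2.3 it suffices to show that $J/\ell$ and $M\mathbb Z/\ell$ belong to $\mathcal N$.

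Let $P=J$, or let $\ell=2$ and $P=\mathbf H_w$ with $w\geq1$. If $L/k$ has transcendence degree $i$, then $L(\sqrt{-1})$ has cohomological dimension at most $i$. For $j>i$, the maps
$$(-1):H^j(L,\mathbb Z/2)\to H^{j+1}(L,\mathbb Z/2),\qquad 2:I^j(L)\to I^{j+1}(L)$$
are therefore bijective. The first claim follows from the exact sequence of a quadratic extension, and the second from [EKM, Corollary 35.27]. Lemma 2.1, applied to $\rho:P\to P\wedge\mathbb G_m$, gives
$$\Gamma(E\wedge P/\ell\wedge C\rho)=0.$$
The same vanishing holds after applying $R$. For base change, repeat the argument over $k'$. For realization, $R(C\rho)=\Sigma C_{2+}$. By (A), the spectrum in question is then $\Sigma\Gamma((E\wedge P/\ell)_{\mathbb C})$, which vanishes by Corollary 2.2.

Thus $J/\ell\in\mathcal N$. For $\ell=2$ and $w\geq1$ we also get $\mathbf H_w\in\mathcal N$, since $\mathbf H_w$ is a retract of $\mathbf H_w/2$.

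Still with $\ell=2$, let $p:\bar s\to\mathrm{Spec}\,k$ be the projection. The extension of étale sheaves $\mathbb Z/2\to p_*\mathbb Z/2\to\mathbb Z/2$ has class $(-1)$. Therefore
$$M_{\mathrm{et}}\wedge C\rho\simeq\Sigma M_{\mathrm{et}}\wedge\bar s_+,$$
and $M_{\mathrm{et}}\in\mathcal N$ by (A). The cofiber of $M\mathbb Z/2\to M_{\mathrm{et}}$ is built from the $\mathbf H_w$ with $w\geq1$. Hence $M\mathbb Z/2\in\mathcal N$.

For odd $\ell$, the spectrum $M\mathbb Z/\ell$ is a retract of $\bar s_+\wedge M\mathbb Z/\ell$. It belongs to $\mathcal N$ by (A). ∎

**Corollary 2.5.** *Let $E$ be effective. If $E\wedge M\mathbb Q\simeq Z_+\wedge M\mathbb Q$ for a finite étale $k$-scheme $Z$, then $\Delta(E)=0$.*

*Proof.* By Theorem 2.4 it suffices to treat $E_{\mathbb Q}$. This is the sum of $E\wedge M\mathbb Q$ and a $\rho$-periodic spectrum ([CD, §16.2], [Ba2]). The second summand is covered by Theorem 2.4. The first is a retract of a sum of copies of $(\bar s_+)_{\mathbb Q}$, so (A) applies. ∎

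## 3. The case of the real and complex numbers

In this section we reduce the equivariant comparison to Section 2. The reduction is Proposition 3.3, and its main consequence is Theorem 3.4.

### 3.1. The isotropy filtration

The first lemma belongs to the analysis of adjacent families in [GH, §3]. We include the argument.

**Lemma 3.1.** *Let $\mathcal F\subset\mathcal F'$ be families which differ by the conjugacy class of $H$. Put $N=N_G(H)$ and $W=N/H$. Then*
$$\mathbf E\mathcal F'_+\wedge\widetilde{\mathbf E}\mathcal F\simeq G_+\wedge_N\big(\widetilde{\mathbf E}\mathcal F[H]\wedge\pi^*\mathbf EW_+\big).$$

*Proof.* Write $\mathbf E\mathcal F'=\mathrm{colim}\,U_n$ as in §1.1. Since $H$ is maximal in $\mathcal F'$, the points with stabilizer conjugate to $H$ form a smooth closed subscheme $Z_n=G\times_NU_n^H$. Let $\nu$ be its normal bundle.

Both $U_n\setminus Z_n$ and $\nu\setminus0$ have stabilizers in $\mathcal F$, so they are killed by $\widetilde{\mathbf E}\mathcal F$. Under purity, the composite $Z_{n+}\to U_{n+}\to\mathrm{Th}(\nu)$ is the zero section. It follows that $Z_{n+}\to U_{n+}$ becomes an equivalence after smashing with $\widetilde{\mathbf E}\mathcal F$.

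The colimit of the $U_n^H$ is $(\mathbf E\mathcal F')^H=\mathbf EW$. An $N$-scheme over $U_n^H$ has stabilizers contained in $H$, and a subgroup of $H$ lies in $\mathcal F$ exactly when it lies in $\mathcal F[H]$. We may therefore replace $\widetilde{\mathbf E}\mathcal F$ by $\widetilde{\mathbf E}\mathcal F[H]$ over $U_n^H$. ∎

**Lemma 3.2.** *With the same notation, there are equivalences*

1. *$\Delta_G(G_+\wedge_NF)\simeq\Delta_N(F)$ for $F\in\mathrm{SH}^N(k)$;*
2. *$\Delta_N(\widetilde{\mathbf E}\mathcal F[H]\wedge\pi^*F)\simeq\Delta_W(F)$ for $F\in\mathrm{SH}^W(k)$;*
3. *$\Delta_W(\mathbf EW_+\wedge F)\simeq\Delta\big((\mathbf EW_+\wedge F)^W\big)$ for $F\in\mathrm{SH}^W(k)$.*

*Proof.* (1) In both the source and the target of $R$, the Wirthmüller isomorphism $\Gamma(G_+\wedge_NF)\to\Gamma(F)$ is restriction to $N$ followed by projection onto the summand of the identity double coset. It is therefore compatible with $R$.

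(2) Inflation and the map $S^0\to T^{\infty V_H}$ give a map
$$\Gamma(F)\to\Gamma(T^{\infty V_H}\wedge\pi^*F)$$
compatible with $R$. By (E2) it is an equivalence over $k$, and also over $k'$. For realization, a subgroup of $N\times\mathfrak g$ has a nonzero fixed vector in $V_H(\mathbb C)$ exactly when it does not contain $H$. The corresponding topological map is therefore an equivalence by [LMS, II.9].

(3) It suffices to prove that the canonical map
$$\beta_E:R(E^W)\to(RE)^W$$
is an equivalence for $E=\mathbf EW_+\wedge F$. Both sides preserve colimits and commute with smashing with the spheres $T^n$ of trivial representations, for $n\in\mathbb Z$.

First, every compact object of $\mathrm{SH}^W(k)$ is dualizable. Indeed, by equivariant resolution of singularities, a smooth $W$-scheme is the complement in a smooth projective $W$-scheme of a transversal union of smooth invariant divisors. Now apply purity and (E1).

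Let $X$ be a smooth scheme with free $W$-action. The dual of the projection $X\to X/W$ induces a map
$$(X/W)_+^\vee\to(X_+^\vee)^W.$$
To see that this is an equivalence, map $T^n\wedge U_+$ into both sides and apply the first assertion of (E3) to $X\times U$. The same construction is an equivalence in the target of $R$. In topology this is [LMS, II.8], applied to the $W$-free space $X(\mathbb C)$. Since $R$ preserves duals and the projection, $\beta_E$ is an equivalence for $E=T^n\wedge X_+^\vee$.

Let $\mathcal I$ be the thick subcategory generated by the $T^n\wedge X_+$, with $n\in\mathbb Z$ and $X$ free. An equivariant vector bundle on $X$ is trivial Zariski locally on $X/W$. By Mayer–Vietoris, $\mathcal I$ contains all $T^{-V}\wedge X_+$, so it is a tensor ideal in the compact objects.

A dualizable object $E^\vee$ is a retract of $E^\vee\wedge E\wedge E^\vee$, so $\mathcal I$ is closed under duals. It is therefore also generated by the $T^n\wedge X_+^\vee$. Hence $\beta$ is an equivalence on the localizing subcategory generated by $\mathcal I$, which contains $\mathbf EW_+\wedge F$. ∎

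For $E\in\mathrm{SH}^G(k)$ and $H\leq G$, put
$$E\langle H\rangle=\big((\mathbf EW_H)_+\wedge\Phi^HE\big)^{W_H}\in\mathrm{SH}(k),$$
where $E$ is first restricted to $N_G(H)$.

**Proposition 3.3.** *The spectrum $\Delta_G(E)$ has a finite filtration whose quotients are the spectra $\Delta(E\langle H\rangle)$, one for each conjugacy class of subgroups.*

*Proof.* Choose a chain of families $\mathcal F_i$ from the empty family to the family of all subgroups, adding one conjugacy class at each step. Filter $E$ by the $E\wedge(\mathbf E\mathcal F_i)_+$. By Lemma 3.1 and (E2), the quotient belonging to $H$ is
$$G_+\wedge_N\Big(\widetilde{\mathbf E}\mathcal F[H]\wedge\pi^*(\mathbf EW_+\wedge\Phi^HE)\Big).$$
Apply the three parts of Lemma 3.2 in order. ∎

### 3.2. Representation weights

**Theorem 3.4.** *Let $X$ be a smooth $G$-scheme and let $E=T^\alpha\wedge X_+$.*

1. *If $\dim\alpha^H\geq0$ for all $H$, then $\Delta_G(E/m)=0$ for all $m\geq2$.*
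2. *If $\dim\alpha^H=0$ for all $H$ and $X$ is finite étale, then $\Delta_G(E)=0$.*

*Proof.* Fix $H$, put $W=W_H$, and write $\mathbf EW=\mathrm{colim}\,U_n$. By (E2) and (E3),
$$E\langle H\rangle\simeq\mathrm{colim}_n\ \mathrm{Th}_{(U_n\times X^H)/W}(\alpha^H),$$
where $\alpha^H$ also denotes the associated virtual bundle. The Thom spectrum of a virtual bundle of nonnegative rank is effective, by Zariski local triviality. Theorem 2.4 and Proposition 3.3 give (1).

In case (2), the Thom isomorphism identifies the rational motive of $E\langle H\rangle$ with that of $(\mathbf EW\times X^H)/W$. Rationally, the motive of a quotient by $W$ is the motive of coinvariants. Since $\mathbf EW$ is nonequivariantly contractible,
$$E\langle H\rangle\wedge M\mathbb Q\simeq(X^H/W)_+\wedge M\mathbb Q.$$
Corollary 2.5 and Proposition 3.3 give (2). ∎

*Proof of Theorem 1.2.* By Theorem 3.4, it remains only to show that condition (1) is necessary. Suppose that it fails, and choose $H$ minimal with $e=\dim\alpha^H<0$. Take $X=G/H\times\mathrm{Spec}\,\mathbb C$.

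By Lemma 3.2(1) we may restrict to the group $H$. In the filtration of Proposition 3.3, the terms belonging to proper subgroups of $H$ vanish, as in the preceding proof. Hence
$$\Delta_G(T^\alpha\wedge X_+/m)\simeq\Delta(T^e\wedge\mathrm{Spec}\,\mathbb C_+/m).$$
The right side is the fiber of a map $\Gamma(T^e_{\mathbb C}/m)\to S^{2e}/m$. The source is $e$-connective by (M1). The target has a nonzero homotopy group in degree $2e<e$. So the map is not an equivalence. ∎

### 3.3. Real closed and algebraically closed fields

*Proof of Theorem 1.1.* Let $\mathcal A^G(k)\subset\mathrm{SH}^G(k)$ be the localizing subcategory generated by finite étale $G$-schemes. It contains the unit and is closed under smash products.

For finite étale $X$ and $Y$ we have
$$\mathrm{map}(X_+,Y_+)=\Gamma(X_+^\vee\wedge Y_+),\qquad X_+^\vee\wedge Y_+\simeq(X\times Y)_+.$$
By Theorem 3.4(2), $R$ is fully faithful on these generators. They are compact and have compact images, so $R$ is fully faithful on $\mathcal A^G(k)$.

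Galois theory identifies finite étale $G$-schemes with finite $G\times\mathfrak g$-sets. Thus realization gives a symmetric monoidal equivalence $\mathcal A^G(k)\simeq\mathrm{Sp}^{G\times\mathfrak g}$ for $k=\mathbb R,\mathbb C$. In the same way, base change gives $\mathcal A^G(k)\simeq\mathcal A^G(k')$.

Every real closed field contains the real algebraic numbers, and every algebraically closed field of characteristic zero contains $\overline{\mathbb Q}$. We obtain $\mathrm{Sp}^{G\times\mathfrak g}\simeq\mathcal A^G(k)$ for all fields in the theorem. Define $c$ to be this equivalence followed by the inclusion. The ring $\pi_0$ is the Burnside ring by [Se]. ∎

*Proof of Corollary 1.3.* An equivalence of motivic spheres realizes to an equivalence of topological spheres. Conversely, suppose that $S^{V(\mathbb C)}\simeq S^{V'(\mathbb C)}$. Geometric fixed points give $\dim V^H=\dim V'^H$ for all $H\leq G$. By Theorem 3.4(2), applied to $\alpha=0$ and $\alpha=\pm(V-V')$, realization is fully faithful on the two objects $T^V$ and $T^{V'}$. Hence the equivalence lifts. ∎

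## 4. Kato homology of $\mathbf BW$

In this section $k$ is perfect, $\mu_\ell\subset k$, and $\mathrm{cd}_\ell\, k\leq\delta$ for an integer $\delta\geq1$. Put
$$K_\delta(E)=\Gamma(E\wedge\mathbf H_\delta).$$
For smooth projective $X$, the spectrum $K_\delta(X_+)$ is computed by the Kato complex with terms $\bigoplus_{\dim x=i}H^{i+\delta}(k(x),\mathbb Z/\ell)$. We call a map a *$K$-equivalence* if $K_\delta$ inverts it.

We prove in Theorem 4.5 that $\mathbf BW\to\mathrm{Spec}\,k$ is a $K$-equivalence. Over finite fields this can also be deduced from the theorem of Kerz and Saito [KS]. Section 5 uses only $\delta=1$, but the induction requires all $\delta$. We identify $M\mathbb Z_{(\ell)}$-modules with motives [HKØ]. In particular, $K_\delta$ has transfers.

**Lemma 4.1.** *A dominant morphism of smooth connected varieties which induces a purely transcendental extension of function fields is a $K$-equivalence.*

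*Proof.* By Corollary 2.2, $K_\delta(\mathbb G_m\wedge E)=0$ for effective $E$. Stratifying the complement by smooth schemes and using purity, we see that dense open immersions are $K$-equivalences. So are the projections $X\times\mathbb A^n\to X$. ∎

### 4.1. Severi–Brauer varieties of symbols

Let $Y$ be the Severi–Brauer variety of a nonsplit symbol algebra $(a,b)$ of degree $\ell$ over $k$. Put $d=\ell-1$. Let $\mathcal X$ be the Čech nerve of $Y$, with cofiber sequence
$$\mathcal X_+\to S^0\to\widetilde{\mathcal X}.$$
We also write $\mathcal X$ for its motive with $\mathbb Z_{(\ell)}$-coefficients. The next lemma is the simplest case of Voevodsky's construction of Rost motives [Vo2, §5]. We give a proof valid in every characteristic different from $\ell$.

**Lemma 4.2.** *There are an effective motive $D$ and cofiber sequences*
$$D(1)[2]\to M(Y)\to\mathcal X,\qquad \mathcal X(d)[2d]\to M(Y)\to D.$$

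*Proof.* The fiber $F$ of $M(Y)\to\mathcal X$ is the simplicial colimit of the fibers $F_n$ of $M(Y\times Y^{n+1})\to M(Y^{n+1})$. These projections are projective bundles. The degree on their fibers therefore identifies $\mathrm{map}(F_n,\mathbb Z_{(\ell)}(1)[2])$ with $\mathbb Z_{(\ell)}$, compatibly in $n$.

The element $1$ gives a map $F=F\otimes\mathcal X\to\mathcal X(1)[2]$. Pushing out, we obtain an extension
$$\mathcal X(1)[2]\to M_1\to\mathcal X$$
and a map $M(Y)\to M_1$. Since $d!$ is invertible, the diagonal of $Y$ induces a map $M(Y)\to\mathrm{Sym}^dM_1$.

Both objects are unchanged by tensoring with $\mathcal X$, so we may check that this map is an equivalence over the residue fields of $Y$. There $Y=\mathbb P^d$ and $M_1=\mathbb Z_{(\ell)}\oplus\mathbb Z_{(\ell)}(1)[2]$. The map has components $\binom di h^i$, where $h$ is the hyperplane class. The binomial coefficients are prime to $\ell$, so it is an equivalence.

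Put $D=\mathrm{Sym}^{d-1}M_1$, with $\mathrm{Sym}^0M_1=\mathcal X$. Multiplication and comultiplication of symmetric powers give the two sequences, as in [Vo2, Lemma 3.1]. Their exactness can be checked over the same fields. ∎

The following argument uses Milnor operations as in [Vo2] and [MS]. For classes like the element $r$ below, see also [Vi].

**Proposition 4.3.** *The map $Y\to\mathrm{Spec}\,k$ is a $K$-equivalence.*

*Proof.* Put $\Lambda=M\mathbb Z/\ell$. For a spectrum $E$, write $E^s(w)=[\mathbf 1,\Sigma^s\mathbb G_m^{\wedge w}\wedge E]$. Consider
$$A=\widetilde{\mathcal X}\wedge\Lambda,\qquad t=\widetilde{\mathcal X}\wedge\underline{\mathrm{Hom}}(\mathcal X_+,\Lambda),\qquad C=\underline{\mathrm{Hom}}(\widetilde{\mathcal X},\Sigma\Lambda).$$
We shall prove that $A^s(w)=0$ for all $s$ and all $w\geq\delta-1$. By (M4), this gives $K_\delta(\widetilde{\mathcal X})=0$. Since $K_\delta$ kills $D(1)$, the first sequence of Lemma 4.2 then proves the proposition.

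*Step 1: initial vanishing.* The pullback of $C$ to $Y$ is zero, so $\widetilde{\mathcal X}\wedge C\simeq C$. We obtain a cofiber sequence $A\to t\to C$.

By (M1), $A^s=0$ for $s>0$. The simplicial scheme $\mathcal X$ has the étale cohomology of $k$. Hence (M4) shows that $C^s=0$ for $s\leq0$, and that $C^1(w)=H^{w+1,w}(\mathcal X,\mathbb Z/\ell)$ embeds in $H^{w+1}(k,\mathbb Z/\ell)$. Thus
$$t^s=A^s\quad(s\leq0),\qquad t^s=C^s\quad(s\geq1).$$

Let $p:\mathrm{Spec}\,k(\sqrt[\ell]a)\to\mathrm{Spec}\,k$. The exact sequence of étale sheaves
$$0\to\mathbb Z/\ell\to p_*\mathbb Z/\ell\to p_*\mathbb Z/\ell\to\mathbb Z/\ell\to0$$
defines a class in $H^2(k,\mathbb Z/\ell)$. This class acts invertibly on $\widetilde{\mathcal X}\wedge M_{\mathrm{et}}$, because $k(\sqrt[\ell]a)$ splits $Y$. It is also nilpotent, so $\widetilde{\mathcal X}\wedge M_{\mathrm{et}}=0$. By Corollary 2.2, $\tau:\Gamma(A(w))\to\Gamma(A(w+1))$ is an equivalence for $w\geq\delta$. Therefore $A^s(w)=0$ for $w\geq\delta$.

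Let $m(s)$ be the supremum of the $w$ with $t^s(w)\neq0$, allowing $-\infty$. We have proved
$$m(s)\leq\delta-1\quad\text{for }s\leq1.\tag{B}$$

*Step 2: periodicity.* The exact functor $M\mapsto\widetilde{\mathcal X}\wedge\underline{\mathrm{Hom}}(M,\Lambda)$ on motives kills $M(Y)$, because the dual of $Y_+$ is a Thom spectrum over $Y$. By Lemma 4.2 it takes equivalent values on $\mathcal X$ and $\mathcal X(\ell)[2\ell+2]$. Hence
$$m(s+\ell+2)=m(s)+\ell.\tag{C}$$

*Step 3: Milnor operations.* The operations $Q_0$ and $Q_1$ change $(s,w)$ by $(1,0)$ and $(\ell,\ell-1)$. The operation $Q_0$ is exact on $A^*(*)$, since a transfer shows that $\ell$ kills $\widetilde{\mathcal X}\wedge M\mathbb Z$. We claim that $Q_1$ is exact on both $A^*(*)$ and $C^*(*)$.

Let $Z$ be the cofiber of $\mathbf 1\to Y_+^\vee=\mathrm{Th}(-T_Y)$. The integral Thom class $u$ has weight $-d<0$, so it extends uniquely to a class $\tilde u$ on $Z$. Modulo $\ell$ we have $P^1u=s_d(-T_Y)u$, where $s_d$ is the $d$-th power sum of the Chern roots [Vo1, §14].

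The integral class $s_d(-T_Y)u$ pulls back to its degree $-\ell$ on $\mathbf 1$. Consequently $Q_1\tilde u=\pm Q_0P^1\tilde u$ is, up to sign, the pullback of the generator under $Z\to\Sigma\mathbf 1$ (compare [Vo2, Lemma 4.1]). This last map becomes an equivalence after smashing with $\widetilde{\mathcal X}$. We obtain $r\in A^{-\ell}(-d)$ with
$$Q_0r=0,\qquad Q_1r=1.$$

Both $A$ and $C$ are $A$-modules. The operation $Q_1$ is a derivation, apart from a term $\rho\,Q_0\otimes Q_0$ when $\ell=2$ [Vo1, §13]. Thus $Q_1(rx)=x\pm rQ_1x$, which proves the claim.

*Step 4: conclusion.* For $1\leq s\leq\ell$, the operation $Q_1$ is injective on $C^s$, since $C^{s-\ell}=0$. By (C),
$$m(s)\leq m(s+\ell)-\ell+1=m(s-2)+1.$$
With (B), this gives $m(s)\leq\delta-1+\lfloor s/2\rfloor$ for $1\leq s\leq\ell$. Applying (C) again, we find $m(s)\leq\delta-2$ for $-\ell-1\leq s\leq-2$.

Since $A^{\ell-1}=0$, the operation $Q_1$ maps onto $A^{-1}$. Hence
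$$m(-1)\leq m(-\ell-1)+\ell-1=m(1)-1\leq\delta-2.$$
Finally $Q_0$ maps onto $A^0$, so $m(0)\leq m(-1)$. We have covered a full period, and (C) gives $m(s)\leq\delta-2$ for all $s\leq0$. ∎

### 4.2. Severi–Brauer schemes

**Proposition 4.4.** *Let $U$ be smooth over $k$, and let $Y\to U$ be a Severi–Brauer scheme whose Brauer class is killed by $\ell$. Then $Y\to U$ is a $K$-equivalence.*

*Proof.* In the first two steps, $Y$ is the Severi–Brauer scheme of a symbol algebra $(a,b)$ of degree $\ell$, with $a,b\in\mathcal O(U)^\times$.

*Step 1: a local statement.* Suppose that $j:U\to S$ is the complement of a strict normal crossing divisor in a smooth variety. Let $Q\in\mathrm{SH}(U)$ be the cofiber of $Y_+\to U_+$. For $x\in S$ put
$$\kappa_n(x)=\Gamma_x\big(\mathrm{Spec}\,\mathcal O_{S,x},\ j_\sharp Q\wedge\mathbf H_n\big),$$
where $\Gamma_x$ denotes sections with support at $x$. The coniveau filtration of $\Gamma(S,j_\sharp Q\wedge\mathbf H_n)$ is finite, and its quotients are sums of the $\kappa_n(x)$. If $S$ is projective of dimension $e$, duality and the Thom isomorphism give
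$$\Sigma^e\,\Gamma(S,j_\sharp Q\wedge\mathbf H_n)\simeq\mathrm{cofib}\big(K_{n-e}(Y_+)\to K_{n-e}(U_+)\big).\tag{D}$$

We claim that $\kappa_n(x)=0$ if $x$ has codimension $r<n$ and $\mathrm{cd}_\ell\,k(x)\leq n-r$. We argue by induction on $r$, for all perfect base fields containing $\mu_\ell$ at once.

The spectrum $\kappa_n(x)$ depends only on the henselization at $x$, the divisor, and the classes of $a,b$ modulo $\ell$-th powers. The field $L=k(x)$ is separably generated. We can therefore identify this henselization with that of $L[t_1,\dots,t_r]$ at the origin, so that the divisor is $t_1\cdots t_q=0$. Modulo $\ell$-th powers,
$$a=u\,t^\beta,\qquad b=v\,t^\gamma,\qquad u,v\in L^\times,\quad \beta,\gamma\in\mathbb F_\ell^q.$$
We may replace $L$ by its perfect closure, since $\mathrm{SH}$ is invariant under universal homeomorphisms after the exponential characteristic is inverted [EK].

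We are reduced to the origin of $S=(\mathbb P^1_L)^r$, with $U=(\mathbb A^1\setminus0)^q\times(\mathbb P^1)^{r-q}$ and the above monomials $a,b$. By induction, $\kappa_n$ vanishes at all nonclosed points of $S$. Hence $\kappa_n(x)$ is a summand of $\Gamma(S,j_\sharp Q\wedge\mathbf H_n)$. By (D), it suffices to prove that this particular map $Y\to U$ is a $K_{n-r}$-equivalence over $L$.

If $\beta=\gamma=0$, this follows from Lemma 4.1 and Proposition 4.3. That includes the initial case $r=0$.

Otherwise we show that $Y$ is stably rational over $L$, so that Lemma 4.1 applies. The stable birational type of $Y$ over $L(U)$ depends only on the subgroup generated by $(a,b)$. If $\beta$ and $\gamma$ are nonzero and proportional, the relation $(a,-a)=0$ allows us to make one of them zero. After possibly exchanging $a$ and $b$, we may therefore assume that $\gamma\notin\mathbb F_\ell\beta$.

Make a monomial change of coordinates, and replace $b$ by a power prime to $\ell$. We may then assume that $b=t_1b'$, where $a$ and $b'$ do not involve $t_1$. Over $L(U)$, the variety $Y$ is stably birational to the variety $\mathrm{Norm}(z)=b$ for the cyclic étale algebra obtained by adjoining $\sqrt[\ell]a$. Indeed, each becomes rational over the function field of the other, by Hilbert's Theorem 90. The equation $\mathrm{Norm}(z)=t_1b'$ can be solved for $t_1$, so its total space is rational over $L$. The claim follows.

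*Step 2: a symbol on a general base.* Suppose first that $U$ is a strict normal crossing complement in a smooth projective variety of dimension $e$. The claim applies to every point with $n=\delta+e$, and (D) proves the assertion. By Lemma 4.1, it also holds over every dense open subset of $U$.

For general connected $U$, Gabber's theorem [ILO, Exposé X] gives an alteration $U'\to U$ of degree prime to $\ell$ such that $U'$ has such a compactification. After shrinking $U$, the alteration is finite and flat. Transfers make the map $\pi_*K_\delta(Y_+)\to\pi_*K_\delta(U_+)$ a retract of the corresponding map over $U'$. It is therefore an isomorphism.

*Step 3: a general class.* By the Merkurjev–Suslin theorem, the class of $Y$ is a sum of symbols after shrinking $U$. Let $Y'\to U$ be the fiber product of their Severi–Brauer schemes. By Step 2, the maps $Y'\to U$ and $Y\times_UY'\to Y$ are $K$-equivalences. The generic fiber of $Y\times_UY'\to Y'$ is a projective space, so this map is a $K$-equivalence too. Hence so is $Y\to U$. ∎

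**Theorem 4.5.** *For every finite group $W$ of order invertible in $k$, the map $\mathbf BW\to\mathrm{Spec}\,k$ is a $K$-equivalence.*

*Proof.* The quotients $U/W$, for nonempty free invariant open subsets $U$ of representations, are all stably birational. By Lemma 4.1, it suffices to treat one of them.

Suppose first that $W$ is a nontrivial $\ell$-group. Choose a central subgroup $Z$ of order $\ell$, and put $\overline W=W/Z$. Let $V$ be induced from a faithful character of $Z$, and let $U$ be a nonempty free invariant open subset of a representation of $\overline W$. Consider
$$\big(U\times(V\setminus0)\big)/W\to\big(U\times\mathbb P(V)\big)/\overline W\to U/\overline W.$$
The first map is a torsor under $\mathbb G_m/\mu_\ell\cong\mathbb G_m$. The second is a Severi–Brauer scheme whose class comes from $H^2(\overline W,\mu_\ell)$. Both are $K$-equivalences, by Lemma 4.1 and Proposition 4.4. We conclude by induction on $|W|$.

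In general, let $P$ be a Sylow $\ell$-subgroup. By transfer, $K_\delta((U/P)_+)\to K_\delta((U/W)_+)$ is split surjective. Its composite to $K_\delta(\mathbf 1)$ is an equivalence, so both maps are equivalences. ∎

## 5. The case of cohomological dimension at most one

In this section we prove Theorem 1.4. Let $k$ be perfect with $\mathrm{cd}\,k\leq1$, and let $W$ be a finite group of order invertible in $k$. Write
$$\mathbf BW_+\simeq\mathbf 1\oplus\mathcal B,$$
using the map $\mathbf 1\simeq\mathbf EW_+\to\mathbf BW_+$. The map from the homotopy orbits of $\mathbf EW$ to its quotient gives a map $BW\to\mathbf BW$, and hence a map of spectra
$$\iota:\Sigma^\infty BW\to\Gamma(\mathcal B).$$
We show that $\iota$ is an equivalence over $\bar k$, and that $\Gamma(\mathcal B)$ satisfies Galois descent.

**Lemma 5.1.** *We have $\mathcal B[1/|W|]=0$.*

*Proof.* Invert $|W|$. Write $\mathbf EW=\mathrm{colim}\,U_n$, and let $q:U_n\to U_n/W$ be the quotient map. Consider the endomorphism
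$$\mathbf 1\to q_*\mathbf 1\simeq q_\sharp\mathbf 1\to\mathbf 1$$
in $\mathrm{SH}(U_n/W)$. At a point $x$ it is an element of rank $|W|$ in $GW(k(x))[1/|W|]$ [BH, Theorem 10.12]. The field $k(x)$ is not formally real, so elements of rank zero are nilpotent. Our element is therefore a unit.

Restriction to points is conservative [BH, Proposition B.3], so the endomorphism is invertible. Thus $U_{n+}\to(U_n/W)_+$ has a section. In the colimit, $\mathbf 1\to\mathbf BW_+$ is surjective on maps from compact objects. It is also split injective, and hence an equivalence. ∎

**Proposition 5.2.** *If $k$ is algebraically closed, then $\iota$ is an equivalence.*

*Proof.* By Lemma 5.1 we may work modulo a prime $\ell$ dividing $|W|$. Let $F$ be the cofiber of $BW_+\to\mathbf BW_+$ in $\mathrm{SH}(k)$. It is very effective. We apply Lemma 2.3 to $\Theta(E)=\Gamma(F\wedge E/\ell)$.

Corollary 2.2 gives $\Theta(X_+\wedge J)=0$. By the Suslin–Voevodsky theorem [SV], mod $\ell$ étale cohomology over $k$ is naturally dual to mod $\ell$ weight zero motivic homology. In all characteristics, this also follows from (M3), (M4) and Poincaré duality. The map $X\times BW\to X\times\mathbf BW$ is an isomorphism on étale cohomology, by descent along $U_n\to U_n/W$. Hence $\Theta(X_+\wedge M\mathbb Z)=0$.

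It follows that $\Gamma(F/\ell)=0$, so
$$\Gamma(\mathcal B/\ell)\simeq\Sigma^\infty BW\wedge\Gamma(\mathbf 1/\ell).$$
Finally, $S^0/\ell\to\Gamma(\mathbf 1/\ell)$ is an equivalence. This is [Le2, Theorem 1] in characteristic zero and [WØ, Corollary 1.2] in positive characteristic. ∎

For a motivic spectrum $E$ with $E_{\mathbb Q}=0$, consider the presheaf $Z\mapsto\mathrm{map}(Z_+,E)$ on finite étale $k$-schemes. Let $\Gamma_{\mathrm{et}}(E)$ be the global sections of its Postnikov completed étale sheafification. Its stalk is $\Gamma(E_{\bar k})$. Since $\mathrm{cd}\,k\leq1$, there are exact sequences
$$0\to H^1\big(\mathfrak g,\pi_{n+1}\Gamma(E_{\bar k})\big)\to\pi_n\Gamma_{\mathrm{et}}(E)\to H^0\big(\mathfrak g,\pi_n\Gamma(E_{\bar k})\big)\to0.\tag{E}$$
Let $\nabla(E)$ be the fiber of $\Gamma(E)\to\Gamma_{\mathrm{et}}(E)$. By (E), the functor $\nabla(-/\ell)$ preserves colimits and is $(-2)$-connective on very effective spectra.

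**Proposition 5.3.** *We have $\nabla(\mathcal B)=0$.*

*Proof.* By Lemma 5.1 it suffices to prove $\nabla(\mathcal B/\ell)=0$ for each prime $\ell$ dividing $|W|$. We first show that
$$\nabla(\mathbb G_m\wedge E/\ell)=0\quad\text{for effective }E.\tag{F}$$
We use Lemma 2.3. For $E=X_+\wedge J$, both $\Gamma$ and $\Gamma_{\mathrm{et}}$ vanish, by Corollary 2.2 over $k$ and over $\bar k$.

For $E=X_+\wedge M\mathbb Z$, we may assume by (M3) that $X$ is smooth projective of dimension $d$. Up to a shift, the presheaf in question is
$$Z\mapsto R\Gamma\big(X\times Z,\mathbb Z/\ell(d+1)\big).$$
The function fields of $X\times Z$ have cohomological dimension at most $d+1$. By (M4), this presheaf is étale cohomology, so it already satisfies descent. This proves (F).

The zero slice of $\mathbf 1$ is $M\mathbb Z$ [Le1, Theorem 10.5.1]. Thus the fiber of $\mathbf 1\to M\mathbb Z$ has the form $\mathbb G_m\wedge E$ with $E$ effective, and (F) gives
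$$\nabla(\mathcal B/\ell)\simeq\nabla(\mathcal B\wedge M\mathbb Z/\ell).$$
By transfer, the right side is a retract of the corresponding spectrum over $k(\mu_\ell)$. We may therefore assume that $\mu_\ell\subset k$.

Smash $\mathcal B$ with the cofiber sequence
$$M\mathbb Z/\ell\to M\mathbb Z/\ell(1)\to\Sigma^{-1}\mathbf H_1.$$
The functor $\nabla$ vanishes on the middle term by (F). On the last term, $\Gamma$ vanishes by Theorem 4.5, and $\Gamma_{\mathrm{et}}$ vanishes by Corollary 2.2 over $\bar k$. Hence $\nabla$ vanishes on the first term. ∎

*Proof of Theorem 1.4.* By Proposition 5.2, the composite
$$\Sigma^\infty BW\xrightarrow{\ \iota\ }\Gamma(\mathcal B)\to\Gamma(\mathcal B_{\bar k})$$
is an equivalence. Thus $\mathfrak g$ acts trivially on $\pi_*\Gamma(\mathcal B_{\bar k})=\pi_*^s(BW)$, and $\iota$ splits the sequence (E) for $\mathcal B$. Proposition 5.3 now gives
$$\pi_n\Gamma(\mathcal B)\cong\pi_n^s(BW)\oplus\mathrm{Hom}_{\mathrm{cont}}\big(\mathfrak g,\pi_{n+1}^s(BW)\big).$$
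Applying this to every Weyl group in (E4) proves the first formula. For $n=0$, use $\pi_0(k)=GW(k)$, $\pi_0^s(BW)=0$ and $\pi_1^s(BW)=W^{\mathrm{ab}}$. ∎
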